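\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sfk}{\mathsf k}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\dis}{\mathsf{dis}}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\rk}{rk}
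\DeclareMathOperator{\fin}{fin}

\begin{document}

\title[Almost-linear mixing of the critical random-cluster dynamics]
{Almost-linear mixing of the critical random-cluster dynamics from random phase initializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $q$ is large, the ordered and disordered phases of the random-cluster model on $\Z^d$ coexist at the critical point, and the Glauber dynamics on a torus of $N$ vertices is exponentially slow from a worst-case start. Gheissari and Sinclair showed that a suitable mixture of the all-free and all-wired initializations brings the mixing time down to $N^{O((\log N)^{d-2})}$ when $d\ge3$.

We prove that this mixing time is $N^{1+o(1)}$ in every dimension, so that its exponent is the smallest possible. The result follows from a general implication between a surface-order tail bound on clusters in a phase and almost-linear mixing within that phase. In $d=2$ this implication applies to both critical phases for every $q>4$. We also show that, for all values of the parameters, the worst-case mixing time on a box of side $n$ with free or wired boundary condition is $\exp(o(n^{d-1}))$.
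\end{abstract}

\maketitle

\section{Introduction}

The \emph{random-cluster model} on a finite graph $G=(V,E)$, with parameters $p\in(0,1)$ and $q\ge1$, gives a set $\omega\subseteq E$ of \emph{open} edges the probability
\[
 \pi_G(\omega)\ \propto\ p^{|\omega|}(1-p)^{|E|-|\omega|}q^{k(\omega)},
\]
where $k(\omega)$ counts the connected components of $(V,\omega)$. For integer $q$, coloring these components independently produces the $q$-state Potts model; see \cite{Grimmett} for background. One step of the \emph{FK dynamics} chooses a uniformly random edge and resamples it given all the others.

We work on the torus $\bbT_n=(\Z/n\Z)^d$, $d\ge2$, with $N=n^d$ vertices and measure $\pi_n=\pi_{\bbT_n}$, and on the box $\Lambda_n=[-\frac n2,\frac n2]^d\cap\Z^d$. When $q\ge q_0(d)$, the phase transition at $p_c(q,d)$ is discontinuous. The critical measure $\pi_n$ is then essentially a mixture of a free (disordered) phase and a wired (ordered) phase, with weights $\frac1{q+1}$ and $\frac q{q+1}$. The bottleneck between them makes the worst-case mixing time $\exp(\Omega(n^{d-1}))$ \cite{BCT,GS}. It is natural to expect that this bottleneck is the only serious obstacle, so that the dynamics is fast if it starts from the extreme configuration of a correctly sampled phase.

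\subsection{Random phase initializations}
Building on their work on the Ising model \cite{GSIsing}, Gheissari and Sinclair \cite[Theorem 1.4]{GS} bounded the mixing time from this initialization by $N^{1+o(1)}$ when $d=2$, and by the quasi-polynomial $N^{O((\log N)^{d-2})}$ when $d\ge3$. To our knowledge, no polynomial bound has been proved in any dimension $d\ge3$. (For recent progress on the same question on random regular graphs, see \cite{GaSt}.) Our main result is an almost-linear bound in all dimensions. Throughout the paper,
\[
 \alpha=\frac{2d-3}{2d-2}\in[\tfrac12,1),\qquad
 \Theta_C(N)=\exp\big(C(\log N)^{\alpha}(\log\log N)^{2d+1}\big)=N^{o(1)}.
\]

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $q\ge q_0(d)$, $p=p_c(q,d)$ and $K>0$. Start the FK dynamics on $\bbT_n$ with all edges closed with probability $\frac1{q+1}$, and with all edges open otherwise. There is a constant $C$ such that, for all large $n$, its law is within total variation distance $N^{-K}$ of $\pi_n$ after
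\[
 N\,\Theta_C(N)=N^{1+o(1)}
\]
or more steps.
\end{theorem}

The exponent $1$ is optimal, since a typical sample from $\pi_n$ differs from both initial states in $\Omega(N)$ edges. Each step can be implemented in amortized polylogarithmic time (see \cite[Section 1.2.1]{GS}). Hence, given the value of $p_c$, the theorem yields an $N^{1+o(1)}$ time approximate sampler for the critical Potts model on $\bbT_n$ at large $q$. A polynomial time sampler based on the cluster expansion was given in \cite{BCHPT}.

\subsection{Mixing within a phase}
The dynamical part of the proof needs only one property of a phase, which we now describe. Let $\iota=0$ refer to the free phase and $\iota=1$ to the wired phase, and let $\phi^\iota$ be the corresponding infinite-volume measure on $\Z^d$.
\begin{itemize}
\item If $\iota=0$, a \emph{defect} is an open edge, and two edges are \emph{adjacent} if they share a vertex.
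\item If $\iota=1$, a \emph{defect} is a closed edge, and two edges are \emph{adjacent} if they lie on a common unit square.
\end{itemize}
A \emph{cluster} is a connected component of the defects under this adjacency. We write $\cC_e$ for the cluster containing $e$, which is empty if $e$ is not a defect.

The \emph{base point} of an edge is its endpoint with the smaller coordinate sum. For an edge set $\Gamma$, let $\pr_i\Gamma\subset\Z^{d-1}$ be obtained by deleting the $i$th coordinate of its base points. The \emph{shadow} of $\Gamma$ is $\sh(\Gamma)=\max_i|\pr_i\Gamma|$. Distances and diameters refer to the $\ell_\infty$ distance between base points.

\begin{definition}\label{def:shadow}
The phase $\iota$ has \emph{shadow decay} if there is a constant $C_0$ such that $\phi^\iota(\sh(\cC_e)\ge k)\le C_0e^{-k/C_0}$ for all $e$ and $k$.
\end{definition}

Thus a droplet of defects must pay for its surface area. On the torus, we identify the phase $\iota$ with the event $\Omega^\iota$ that all clusters have diameter at most $n/10$, and set $\pi_n^\iota=\pi_n(\cdot\mid\Omega^\iota)$.

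\begin{theorem}\label{thm:phase}
Fix $d\ge2$, $q\ge1$, $p\in(0,1)$ and $K>0$, and suppose that the phase $\iota$ has shadow decay. Let $(X_k)$ be the FK dynamics on $\bbT_n$ started with no defects. There is a constant $C$ such that, for all large $n$,
\[
 \|\bbP(X_k\in\cdot)-\pi_n^\iota\|_\tv\le N^{-K}
 \qquad\text{whenever}\qquad N\,\Theta_C(N)\le k\le e^{n/C}.
\]
\end{theorem}

In Section~\ref{sec:largeq} we check that both phases have shadow decay at $p_c$ when $q\ge q_0(d)$. In $d=2$ we have $\sh\le\diam+1$. By planar duality and the exponential decay of connectivities under the critical measure $\phi^0$ \cite[Theorem 1.2]{DGHMT}, Theorem~\ref{thm:phase} therefore applies to both critical phases for \emph{every} $q>4$. This is the whole planar coexistence regime.

\subsection{Boxes with free or wired boundary}
The argument of \cite{GS} reduces mixing within a phase to worst-case mixing on $\Lambda_m^\iota$, the box with free ($\iota=0$) or wired ($\iota=1$) boundary condition, at the scale $m\asymp\log N$. When $d\ge3$ it then uses the general bound $\exp(O(m^{d-1}))$. We improve this bound as well.

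\begin{theorem}\label{thm:box}
Fix $d\ge2$, $q\ge1$, $p\in(0,1)$ and $\iota\in\{0,1\}$. The worst-case mixing time of the FK dynamics on $\Lambda_n^\iota$ is
\begin{enumerate}[(i)]
\item at most $\exp(o(n^{d-1}))$, with no further assumption;
\item at most $\exp(O(n^{d-3/2}+\sqrt n\log n))$, if the phase $\iota$ has shadow decay.
\end{enumerate}
\end{theorem}

In $d=2$ at large $q$, the stronger bound $\exp(n^{o(1)})$ at $p_c$ is due to Gheissari and Lubetzky \cite{GL}. In that case the $N^{o(1)}$ factor of \cite{GS} is smaller than ours, so Theorem~\ref{thm:main} is new only for $d\ge3$. The analogous problem for the low-temperature Ising model with plus boundary has a long history. In $d=2$, the bound $\exp(n^{1/2+o(1)})$ of Martinelli \cite{Mar} was improved in \cite{MT,LMST}, and Ganguly and Gheissari \cite{GG} recently made it polynomial. In higher dimensions, Sugimine \cite{Sug} obtained a bound below surface order at very low temperatures.

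\begin{remark}
The true mixing time in Theorem~\ref{thm:main} should be $N(\log N)^{O(1)}$. By \cite{GS}, this would follow from a polynomial bound in Theorem~\ref{thm:box}. We prove neither statement. We also do not know whether shadow decay holds throughout the coexistence regime when $d\ge3$.
\end{remark}

\subsection{Ideas of the proof}
Inserting Theorem~\ref{thm:box} into the reduction of \cite{GS} would still give a superpolynomial bound when $d\ge3$. That reduction is wasteful because a box of side $\log N$ has cross-section $(\log N)^{d-1}$, whereas the clusters that actually occur on the torus have shadow $O(\log N)$. We show that it is enough to mix in a vertical \emph{tube} of cross-section $S=(\log N)^{1+o(1)}$, and that this takes time about $\exp(S^\alpha)$.

The tube estimate (Section~\ref{sec:tube}) is a two-block recursion in the spirit of \cite{Mar,MT}. We arrange it so that only the two extreme boundary conditions ever appear. The loss at each step is then a second difference of a concave free energy, and these losses have a small sum. Convexity is used in a similar way for the cooling schedules of \v Stefankovi\v c, Vempala and Vigoda \cite{SVV}.

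The edges outside the tube are released one at a time by censoring \cite{PW}, as is also done in \cite{GG}. In Section~\ref{sec:release} we control the accumulated error \emph{multiplicatively}, by a change of measure of the kind behind Jarzynski's identity \cite{Jar}. This allows us to treat very rare events. Finally, in Section~\ref{sec:phase} we adapt the tube to a given rare event, using the maximal conditioning trick known from the study of spread families \cite{ALWZ}.

\section{Preliminaries and notation}\label{sec:prelim}

In this section we put the two phases in a common form, and collect the facts about clusters and monotone chains that we need. The label $\iota$ is fixed from here until Section~\ref{sec:largeq}.

\subsection{Defect configurations}
Let $\bbE$ be the edge set of $\Z^d$. We describe a configuration by its set $\eta$ of defects, and order configurations by inclusion of these sets. When $\iota=1$ this reverses the usual order. For finite $\eta\subset\bbE$ define
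\[
 W(\eta)=\Big(\frac p{1-p}\Big)^{|\eta|}q^{-\rk(\eta)}\quad(\iota=0),
 \qquad
 W(\eta)=\Big(\frac{1-p}p\Big)^{|\eta|}q^{\fin(\eta)}\quad(\iota=1).
\]
Here $\rk(\eta)$ is the number of edges in a spanning forest of $\eta$, and $\fin(\eta)$ is the number of finite components of $(\Z^d,\bbE\setminus\eta)$.

Let $B_r(e)$ be the set of edges within distance $r$ of $e$. Adjacent edges are at distance at most $1$. Let $\overline\Gamma$ consist of $\Gamma$ and all edges adjacent to it. Given a finite nonempty $\Sigma\subset\Z^{d-1}$, the \emph{layer} $T_k$ is the set of $d|\Sigma|$ edges with base point in $\Sigma\times\{k\}$, and $T[a,b)=\bigcup_{a\le k<b}T_k$.

\begin{lemma}\label{lem:W}
With $\lambda=q/(p(1-p))$, the following hold.
\begin{enumerate}
\item[(W1)] $W$ is translation invariant and $W(\emptyset)=1$.
\item[(W2)] The ratio $W(\eta\cup\{e\})/W(\eta\setminus\{e\})$ is increasing in $\eta$ and lies in $[\lambda^{-1},\lambda]$.
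\item[(W3)] If $\overline\eta\cap\eta'=\emptyset$, then $W(\eta\cup\eta')=W(\eta)W(\eta')$.
\item[(W4)] If $T_k\subset\eta\subset\bigcup_jT_j$ and $e$ lies in a layer above $T_k$, then the ratio in {\rm(W2)} does not depend on the part of $\eta$ below $T_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio in (W2) is determined by whether an open path avoiding $e$ joins the endpoints of $e$. Properties (W1) and (W2) are then immediate, as is (W3) for $\iota=0$.

Call an edge set \emph{even} if it meets each unit square in an even number of edges. The finite even subsets of $\bbE$ are exactly the edge boundaries $\partial U$ of finite vertex sets $U$. Moreover, $\partial U\subset\eta$ if and only if $U$ is a union of components of $(\Z^d,\bbE\setminus\eta)$. Thus $\eta$ has $2^{\fin(\eta)}$ even subsets. If no square meets both $\eta$ and $\eta'$, a subset of $\eta\cup\eta'$ is even exactly when both of its parts are. This gives (W3) for $\iota=1$.

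For (W4) with $\iota=0$, project the part of an open path below height $k$ vertically onto the open layer $T_k$. With $\iota=1$, an open path can pass between heights $k+1$ and $k$ only on a vertical line over a point outside $\Sigma$. Such lines are entirely open and are joined to each other above $\eta$, so the path can be rerouted to stay above height $k$.
\end{proof}

For disjoint finite sets $B,\xi\subset\bbE$, let $\mu_B^\xi$ be the probability measure proportional to $W$ on $\{\eta:\xi\subset\eta\subset\xi\cup B\}$, and let $\mu_B=\mu_B^\emptyset$. In particular, $\mu_{E(\Lambda_n)}$ is the random-cluster measure on $\Lambda_n^\iota$. By (W2), these measures satisfy the FKG inequality and increase stochastically with $B$ and with $\xi$. As $B\uparrow\bbE$, the measure $\mu_B$ increases to $\phi^\iota$. Given all other edges, an edge of $B$ takes either state with probability at least $1/(1+\lambda)$. We write $\preceq$ for stochastic domination.

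\subsection{Cluster estimates}

\begin{lemma}\label{lem:clusters}
If $\Gamma\subset B$ is connected, $e\in\Gamma$ and $\overline\Gamma\cap\xi=\emptyset$, then
\begin{equation}\label{eq:cluster}
 \mu_B^\xi(\cC_e=\Gamma)\le\mu_B(\cC_e=\Gamma).
\end{equation}
Under shadow decay we also have, uniformly over finite $B$,
\begin{equation}\label{eq:tails}
 \mu_B(\diam\cC_e\ge k)\le Ce^{-ck},\qquad
 \mu_B(|\cC_e|\ge v)\le C\exp(-cv^{(d-1)/d}),
\end{equation}
and, for all $\rho\ge C\log(2+|B|)$ and $s\ge0$,
\begin{equation}\label{eq:total}
 \mu_B\Big(\sum_{\text{clusters }\Gamma:\ \sh(\Gamma)\ge\rho}\sh(\Gamma)\ge s\Big)\le2e^{-cs}.
\end{equation}
\end{lemma}

\begin{proof}
By (W3), $\mu_B^\xi(\cC_e=\Gamma)=W(\Gamma)\,\mu_B^\xi(\eta\cap\overline\Gamma=\emptyset)$. The last probability can only increase when $\xi$ is replaced by $\emptyset$, which gives \eqref{eq:cluster}.

The bound of Definition~\ref{def:shadow} passes to every $\mu_B$ by domination. A connected set satisfies $\diam\Gamma\le\sh(\Gamma)$, and the Loomis--Whitney inequality gives $|\Gamma|\le d\,\sh(\Gamma)^{d/(d-1)}$. This proves \eqref{eq:tails}.

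For \eqref{eq:total}, put $u(\Gamma)=e^{\sh(\Gamma)/(2C_0)}\ind\{\sh(\Gamma)\ge\rho\}$. For every $B'\subset B$, the $\mu_{B'}$-expectation of the sum of $u$ over all clusters is at most $C|B|e^{-c\rho}\le\log2$. Given that $\Gamma_1,\dots,\Gamma_j$ are clusters, (W3) shows that the other defects have law $\mu_{B'}$ with $B'=B\setminus\bigcup_i\overline\Gamma_i$. By induction, the sum of $u(\Gamma_1)\cdots u(\Gamma_j)$ over ordered $j$-tuples of distinct clusters has mean at most $(\log2)^j$. Hence $\prod_\Gamma(1+u(\Gamma))$ has mean at most $2$, and Markov's inequality concludes the proof.
\end{proof}

\subsection{Monotone dynamics and the separation time}
Except on the torus, we use the continuous-time dynamics, in which every edge is resampled at rate one. By (W2), using the same clocks and the same uniform variables preserves inclusion between chains. In this \emph{monotone coupling}, freezing some edges as non-defects lowers a chain, and freezing them as defects raises it.

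Let $\mu=\mu_B^\xi$, with extreme states $\bot=\xi$ and $\top=\xi\cup B$, and let $P_t$ be its semigroup, which preserves increasing functions. Define the symmetric kernel $\sfk_t(\eta,\eta')=P_t(\eta,\eta')/\mu(\eta')$, and set
\[
 \sep(t)=1-\sfk_t(\bot,\top),\qquad \tau(\mu)=\inf\{t\ge0:\sep(t)\le\tfrac12\}.
\]
The role of this quantity for monotone chains is well known; see, e.g., \cite{Fill}.

\begin{lemma}\label{lem:sep}
If $g\ge0$ is increasing or decreasing and $j\ge1$ is an integer, then
\begin{equation}\label{eq:minor}
 P_tg\ge(1-2^{-j})\mu(g)\quad\text{pointwise, for all }t\ge j\tau(\mu).
\end{equation}
Conversely, if $\sfk_t(\bot,\top)\ge\delta>0$, then $\tau(\mu)\le2t/\delta$.
\end{lemma}

\begin{proof}
The density $\sfk_t(\bot,\cdot)=P_t(\cdot,\bot)/\mu(\bot)$ is decreasing, so its minimum is $1-\sep(t)\in[0,1]$. For increasing $g\ge0$ it follows that $P_tg\ge P_tg(\bot)\ge(1-\sep(t))\mu(g)$. Decreasing $g$ are treated symmetrically. Taking $g=\sfk_u(\cdot,\top)-\sfk_u(\bot,\top)$, whose mean is $\sep(u)$, yields $\sep(t+u)\le\sep(t)\sep(u)$. Both claims follow.
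\end{proof}

For $R\subset B$, let $H_R$ be the kernel that resamples all of $R$ from its conditional law under $\mu$. It preserves increasing functions. The conditional FKG inequality gives $\mu(fH_Rg)\le\mu(fg)$ for increasing $f$ and $g$. In other words,
\begin{equation}\label{eq:super}
 \nu H_R\preceq\nu\qquad\text{if $d\nu/d\mu$ is increasing.}
\end{equation}
We also use the \emph{censoring inequality} \cite[Theorem 1.1]{PW}: if the initial law has a decreasing density with respect to $\mu$, then suppressing updates according to a deterministic schedule makes the law at any given time stochastically smaller.

The following crude bounds come from canonical paths, and are proved in Appendix~\ref{app:crude}.

\begin{lemma}\label{lem:crude}
\begin{enumerate}[(i)]
\item If $B\subset B_r(e)$ with $r\ge1$, then $\tau(\mu_B^\xi)\le\exp(Cr^{d-1})$ for every $\xi$.
\item If $|\Sigma|=S$ and $h\ge1$, then $\tau\big(\mu_{T[0,h)}^{T_{-1}}\big)\le S^2\exp\big(ChS^{(d-2)/(d-1)}\big)$.
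\end{enumerate}
\end{lemma}

\subsection{Conventions on constants}
The symbols $C$ and $c$ denote positive constants whose values may change between occurrences. They depend only on $d,p,q$, on the shadow decay constant $C_0$, and on $K$ where it appears.

\section{Mixing in a tube above a layer of defects}\label{sec:tube}

Our aim in this section is to beat the surface-order bound in a tube whose floor consists of defects. Shadow decay is not needed here. Fix a finite $\Sigma\subset\Z^{d-1}$ with $S=|\Sigma|\ge1$, and write $\mu^{(h)}=\mu_{T[0,h)}^{T_{-1}}$.

\begin{proposition}\label{prop:tube}
For every $\Sigma$ and every integer $L\ge1$,
\[
 \tau(\mu^{(L)})\le\exp\big(CS^\alpha+CS^{1-\alpha}\log L\big).
\]
\end{proposition}

\subsection{A two-block inequality with extreme boundary conditions}
The usual block dynamics bounds involve the worst boundary condition on each block. The next lemma involves just one boundary condition for each block.

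\begin{lemma}\label{lem:twoblock}
Let $\mu=\mu_B^\xi$ and let $I,J\subset B$ be disjoint. Put
\[
 \mu^+=\mu(\cdot\mid I\subset\eta),\qquad
 \mu^-=\mu(\cdot\mid J\cap\eta=\emptyset),\qquad
 \delta=\frac{\mu(I\subset\eta,\ J\cap\eta=\emptyset)}{\mu(I\subset\eta)\,\mu(J\cap\eta=\emptyset)}.
\]
Then $\delta\le1$ and $\tau(\mu)\le8\delta^{-1}\big(\tau(\mu^+)+\tau(\mu^-)\big)$.
\end{lemma}

\begin{proof}
The FKG inequality gives $\delta\le1$. Let $t=\tau(\mu^-)$ and $u=\tau(\mu^+)$. The function $g=\sfk_u(\cdot,\top)$ is increasing, and $\varphi=d\mu^-/d\mu$ is decreasing.

The chain started from $\bot$ dominates the chain in which $J$ is frozen, which is the dynamics for $\mu^-$. So \eqref{eq:minor} gives $P_tg(\bot)\ge\frac12\mu^-(g)$. In the same way, $P_u\varphi(\top)\ge\frac12\mu^+(\varphi)=\delta/2$. By reversibility, $\mu^-(g)=\mu(\varphi g)=P_u\varphi(\top)$. Therefore $\sfk_{t+u}(\bot,\top)=P_tg(\bot)\ge\delta/4$, and Lemma~\ref{lem:sep} applies.
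\end{proof}

\subsection{A recurrence in the height}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
Define
\[
 F(h)=\log\sum_{\sigma\subset T[0,h)}\frac{W(\sigma\cup T_{-1})}{W(T_{-1})},
\]
so that $F(0)=0$. For integers $1\le s\le h/2$, apply Lemma~\ref{lem:twoblock} to $\mu^{(h)}$ with $I=T[0,s)$ and $J=T[h-s,h)$. Then $\mu^-=\mu^{(h-s)}$. By (W4) and (W1), the law of the unfrozen edges under $\mu^+$ is a translate of their law under $\mu^{(h-s)}$. The event $J\cap\eta=\emptyset$ has probability $e^{F(h-s)-F(h)}$ under $\mu^{(h)}$, and $e^{F(h-2s)-F(h-s)}$ under $\mu^+$. Hence
\begin{equation}\label{eq:rec}
 \tau(\mu^{(h)})\le16\,e^{\Delta(h,s)}\,\tau(\mu^{(h-s)}),\qquad
 \Delta(h,s):=2F(h-s)-F(h)-F(h-2s)\ge0.
\end{equation}
Writing $\Delta_j=\Delta(j+1,1)\ge0$ for $j\ge1$, we have
\begin{equation}\label{eq:tent}
 \Delta(h,s)=\sum_{h-2s<j<h}\big(s-|j-h+s|\big)\Delta_j.
\end{equation}

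We next bound the total concavity of $F$. For $\sigma\subset T[0,h)$ and $\sigma'\subset T[h,2h)$, property (W2) gives
\[
 W(\sigma\cup\sigma'\cup T_{-1})\ge W(\sigma\cup T_{-1})W(\sigma')
 \ge\lambda^{-2dS}\,W(\sigma\cup T_{-1})\frac{W(\sigma'\cup T_{h-1})}{W(T_{h-1})}.
\]
Summing over $\sigma$ and $\sigma'$ shows that $\Delta(2h,h)=2F(h)-F(2h)\le CS$. By \eqref{eq:tent}, $\Delta(2h,h)\ge\sum_{j\le h}j\Delta_j$. Since $h$ is arbitrary,
\begin{equation}\label{eq:concavity}
 \sum_{j\ge1}j\Delta_j\le CS.
\end{equation}

Let $w=4\lceil S^{1-\alpha}\rceil$. Starting from $h=L$, apply \eqref{eq:rec} repeatedly with $s=\lfloor h/w\rfloor$, until the height is less than $w$. Each step has $h/(2w)\le s\le h/w$, so there are at most $Cw\log L$ steps.

Fix $j$, and consider a step $(h,s)$ for which $j$ appears in \eqref{eq:tent}. Then $h/2<j<h$. Consequently $j/(2w)\le s\le2j/w$ and $j<h<j+4j/w$. There are thus at most $9$ such steps, and each gives $\Delta_j$ a coefficient of at most $2j/w$. By \eqref{eq:concavity}, the sum of $\Delta(h,s)$ over all steps is at most $CS/w$.

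Using Lemma~\ref{lem:crude}(ii) at the final height, we obtain
\[
 \log\tau(\mu^{(L)})\le Cw\log L+CS/w+CwS^{(d-2)/(d-1)}+2\log S.
\]
Since $1-\alpha+\frac{d-2}{d-1}=\alpha$, this is the desired bound.
\end{proof}

\subsection{Boxes at arbitrary parameters}
By \eqref{eq:minor}, the chains from $\bot$ and $\top$ disagree at a given edge at time $j\tau$ with probability at most $2^{-j}$. A union bound shows that the continuous-time mixing time on $\Lambda_n^\iota$ is $O(\tau\log n)$. Passing to discrete time costs a factor $O(n^d)$ \cite[Section 2.4.1]{GS}. For Theorem~\ref{thm:box} it therefore suffices to bound $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:box}(i)]
Let $Q_{n,h}=T[0,h)$ with $\Sigma=\{0,\dots,n-1\}^{d-1}$. The measure $\mu_{Q_{n,n}}$ differs from that of a free box only by pendant edges if $\iota=0$. It differs from that of a wired box only by edges joining two boundary vertices if $\iota=1$. Such edges evolve independently of everything else, so we may work with $\mu_{Q_{n,n}}$. Define
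\[
 a(n,h)=-\log\mu_{Q_{n,h}}(T_0\subset\eta),\qquad
 a_*=\inf_{n,h\ge1}\frac{a(n,h)}{n^{d-1}}.
\]
Given $\varepsilon>0$, fix $k,w$ with $a(k,w)\le(a_*+\varepsilon)k^{d-1}$. Pack $\lfloor n/k\rfloor^{d-1}$ disjoint translates of $Q_{k,w}$ into $Q_{n,w}$. This leaves at most $Ckn^{d-2}$ edges of the bottom layer uncovered. The FKG inequality and monotonicity in the domain give
\[
 a(n,w)\le(a_*+\varepsilon)n^{d-1}+Ckn^{d-2}.
\]

Apply Lemma~\ref{lem:twoblock} to $\mu_{Q_{n,n}}$ with $I=T_0$ and $J=T[w,n)$. For large $n$,
\[
 \delta=e^{a(n,n)-a(n,w)}\ge e^{-2\varepsilon n^{d-1}}.
\]
Proposition~\ref{prop:tube} gives $\tau(\mu^+)\le\exp(o(n^{d-1}))$. Finally, $\mu^-=\mu_{Q_{n,w}}$. The bound \eqref{eq:width} of Appendix~\ref{app:crude}, with the edges ordered by their first coordinate, gives $\tau(\mu^-)\le n^{C}\exp(Cwn^{d-2})$. As $\varepsilon$ is arbitrary, the result follows.
\end{proof}

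\section{Releasing frozen edges}\label{sec:release}

In this section and the next we assume shadow decay. We show that a chain in equilibrium on a subdomain can be extended to the whole domain by local updates. The probability of an increasing event, however rare, is recovered up to a constant factor, provided the event does not force thick clusters outside the subdomain.

\begin{definition}
An edge $e$ is \emph{$r$-heavy} in $\eta$ if its cluster in $\eta\cap B_r(e)$ has at least $(r/\log^2r)^d$ edges. This is an increasing event.
\end{definition}

\begin{proposition}\label{prop:release}
Let $D\subset A\subset\bbE$ be finite, let $P_t$ be the semigroup of $\mu_A$, and let $r\ge C\log^2(2+|A|)$ be an integer. Suppose that $\nu$ is a probability measure whose density $f=d\nu/d\mu_A$ is increasing, and that
\begin{equation}\label{eq:light}
 \sum_{e\in A\setminus D}\nu(e\text{ is $r$-heavy})\le1.
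\end{equation}
Then $\mu_D(P_tf)\ge c$ for $t=|A|^2\exp(Cr^{d-1})$.
\end{proposition}

\subsection{Only heavy clusters carry influence}
The following lemma is a minimal section argument, of the type used in the theory of equilibrium crystal shapes \cite{BIV}.

\begin{lemma}\label{lem:heavy}
Let $r$ be large, let $e\in B\subset B_r(e)$, and let $\xi$ be disjoint from $B_r(e)$. Then
\[
 \mu_B^\xi(e\in\eta)\le\mu_B(e\in\eta)+\mu_B^\xi(e\text{ is $r$-heavy})+Ce^{-c\sqrt r}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cluster}, $\mu_B^\xi(e\in\eta,\ \cC_e\subset B_{r-1}(e))\le\mu_B(e\in\eta)$. It remains to bound the probability that $\cC_e\not\subset B_{r-1}(e)$ although $e$ is not $r$-heavy. On this event, let $\cC^k$ be the cluster of $e$ in $\eta\cap B_k(e)$, and let $v_k=|\cC^k|$. Then $v_k\ge k$ for all $k\le r$.

Put $\theta=(\log r)^{-3/2}$. We claim that some $k\in[r/2,r-1]$ satisfies
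\begin{equation}\label{eq:neck}
 v_{k+1}-v_k<\theta v_k^{(d-1)/d}.
\end{equation}
If not, the inequality $(1+x)^{1/d}\ge1+\frac x{2d}$ on $[0,1]$ gives $v_{k+1}^{1/d}\ge v_k^{1/d}+\frac\theta{2d}$ for all such $k$. Then $v_r\ge(c\theta r)^d$, and $e$ is $r$-heavy. This proves the claim.

Take the least such $k$, and delete $\cC^{k+1}\setminus\cC^k$ from $\eta$. This is a subset of $B$, and it contains every defect outside $\cC^k$ that is adjacent to $\cC^k$. In the new configuration, the cluster of $e$ is therefore exactly $\cC^k\subset B_{r-1}(e)$.

Restrict this map to configurations with $v_k=v$, and let $m=\theta v^{(d-1)/d}$. The map changes weights by a factor of at most $\lambda^m$, and each image has at most $(|B|+1)^m$ preimages. By \eqref{eq:cluster} and \eqref{eq:tails}, the probability in question is at most
\[
 \sum_{v\ge r/2}\big(\lambda(|B|+1)\big)^{\theta v^{(d-1)/d}}\mu_B(|\cC_e|=v)
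 \le C\sum_{v\ge r/2}\exp\big((C\theta\log r-c)v^{(d-1)/d}\big).
\]
Since $\theta\log r\to0$, this is at most $Ce^{-c\sqrt r}$.
\end{proof}

\subsection{A change of measure}

\begin{proof}[Proof of Proposition~\ref{prop:release}]
Write $A\setminus D=\{e_1,\dots,e_m\}$; the case $m=0$ is trivial. For $0\le j\le m$ set $D_j=D\cup\{e_1,\dots,e_j\}$ and $\mu_j=\mu_{D_j}$. For $j\ge1$ set $R_j=B_r(e_j)\cap D_j$ and $H_j=H_{R_j}$.

Divide $[0,t]$ into $m$ equal intervals, and in the $j$th interval allow only updates in $R_j$. The density of $\mu_D$ with respect to $\mu_A$ is decreasing, so this censoring can only decrease the final expectation of $f$. By Lemma~\ref{lem:crude}(i), the $j$th interval has length at least $m\,\tau(\mu_{R_j}^\xi)$ for every $\xi$. Applying \eqref{eq:minor} in each interval, from the last to the first, gives
\begin{equation}\label{eq:blocks}
 \mu_D(P_tf)\ge(1-2^{-m})^m\mu_0(H_1\cdots H_mf)\ge\tfrac12\,\mu_0(H_1\cdots H_mf).
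\end{equation}

The measure $\mu_0H_1\cdots H_j$ lives on subsets of $D_j$. Let $\Phi_j$ be its density with respect to $\mu_j$. Then $\Phi_0=1$, and
\[
 \mu_0(H_1\cdots H_mf)=\mu_A(\Phi_mf)=\nu(\Phi_m).
\]
For $\eta\subset D_j$, let $K_j(\eta,\cdot)$ be $H_j(\eta,\cdot)$ conditioned on $e_j$ not being a defect, and let
\[
 \psi_j(\eta)=\frac{H_j(\eta,\{e_j\text{ is not a defect}\})}{\mu_j(e_j\text{ is not a defect})}.
\]
The measure $\mu_{j-1}$ is $\mu_j$ conditioned on $e_j$ not being a defect, and $H_j$ is self-adjoint in $L^2(\mu_j)$. It follows that
\[
 \Phi_j=\frac{H_j\big(\Phi_{j-1}\ind\{e_j\notin\eta\}\big)}{\mu_j(e_j\notin\eta)}=\psi_j\cdot K_j\Phi_{j-1}.
\]
In particular $\Phi_j>0$, and Jensen's inequality gives $\log\Phi_j\ge\log\psi_j+K_j\log\Phi_{j-1}$. Define $\nu_m=\nu$ and $\nu_{j-1}=\nu_jK_j$, so that $\nu_j$ lives on subsets of $D_j$. Then
\begin{equation}\label{eq:jensen}
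 \log\nu(\Phi_m)\ge\nu(\log\Phi_m)\ge\sum_{j=1}^m\nu_j(\log\psi_j).
\end{equation}

The key point is that this backward sequence stays below $\nu$. Indeed, if $\nu_j\preceq\nu$, then the FKG inequality, the monotonicity of $H_j$ and \eqref{eq:super} give
\begin{equation}\label{eq:below}
 \nu_{j-1}=\nu_jK_j\preceq\nu_jH_j\preceq\nu H_j\preceq\nu.
\end{equation}
By downward induction, \eqref{eq:below} holds for every $j$.

Let $b_j=H_j\ind\{e_j\text{ is $r$-heavy}\}+Ce^{-c\sqrt r}$. For $\eta\subset D_j$, the set $\xi=\eta\setminus R_j$ is disjoint from $B_r(e_j)$, so Lemma~\ref{lem:heavy} applies to $H_j(\eta,\cdot)=\mu_{R_j}^\xi$. Since $\mu_{R_j}\preceq\mu_j$, it gives $\psi_j\ge1-(1+\lambda)b_j$. We also always have $\psi_j\ge1/(1+\lambda)$. Together these bounds imply $\log\psi_j\ge-Cb_j$. By \eqref{eq:below}, \eqref{eq:light} and the choice of $r$,
\[
 \sum_{j=1}^m\nu_j(b_j)\le\sum_{j=1}^m\nu(e_j\text{ is $r$-heavy})+C|A|e^{-c\sqrt r}\le2.
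\]
Thus \eqref{eq:jensen} gives $\nu(\Phi_m)\ge c$, and \eqref{eq:blocks} concludes the proof.
\end{proof}

\subsection{Mixing in domains with a small projection}
As a first application, we remove the floor from Proposition~\ref{prop:tube}.

\begin{proposition}\label{prop:domain}
Let $M\ge2$, and let $D\subset\bbE$ satisfy $\diam D\le M$ and $|\pr_dD|=S$. Then
\[
 \tau(\mu_D)\le\exp\big(CS^\alpha+CS^{1-\alpha}\log M+C(\log M)^{2d-2}\big).
\]
\end{proposition}

\begin{proof}
We may assume $D\ne\emptyset$. Let $\Sigma=\pr_dD$. With $C_1$ a large constant, put
\[
 L_0=\lceil C_1(S+\log M)\rceil,\qquad L=L_0+\lceil M\rceil+1,\qquad r=\lceil C_1\log^2M\rceil.
\]
Translate $D$ vertically so that $D\subset T[L_0,L)$, and let $\nu$ be the law of $\eta\cap D$ under $\mu^{(L)}$. Its density $f=d\nu/d\mu_D$ at $\sigma$ is proportional to
\[
 \sum_{\zeta\subset T[0,L)\setminus D}\frac{W(\sigma\cup\zeta\cup T_{-1})}{W(\sigma)},
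\]
which is increasing in $\sigma$ by (W2).

The measure $\mu^{(L)}$ is $\mu_{T[-1,L)}$ conditioned on an event of probability at least $(1+\lambda)^{-dS}$. For $e\in D$, we split according to whether $\cC_e$ meets $T_{-1}$, and use \eqref{eq:cluster} and \eqref{eq:tails}. This gives
\[
 \nu(e\text{ is $r$-heavy})\le\mu^{(L)}(|\cC_e|\ge r)
 \le C(1+\lambda)^{dS}e^{-cL_0}+Ce^{-c\sqrt r}\le|D|^{-1}.
\]
Let $P_t$ and $\sfk_t$ refer to $\mu_D$. Proposition~\ref{prop:release}, applied to the pair $\emptyset\subset D$, yields $P_uf(\emptyset)\ge c$ for $u=|D|^2\exp(Cr^{d-1})$.

Now let $t=\tau(\mu^{(L)})$, and consider the decreasing function $g=\sfk_u(\cdot,\emptyset)$. Started from their top states, the chain for $\mu_D$ stays below the restriction to $D$ of the chain for $\mu^{(L)}$. By \eqref{eq:minor} for the latter chain,
\[
 \sfk_{t+u}(D,\emptyset)=P_tg(D)\ge\tfrac12\nu(g)=\tfrac12P_uf(\emptyset)\ge c.
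\]
Hence $\tau(\mu_D)\le C(t+u)$ by Lemma~\ref{lem:sep}. Since $\log L\le C\log M$, Proposition~\ref{prop:tube} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}(ii)]
Apply Proposition~\ref{prop:domain} to $D=E(\Lambda_n)$, for which $S\le(n+1)^{d-1}$. Note that $\alpha(d-1)=d-\frac32$ and $(1-\alpha)(d-1)=\frac12$.
\end{proof}

\section{Almost-linear mixing within a phase}\label{sec:phase}

In this section we prove Theorem~\ref{thm:phase}. The main input is that, in a box of side $\ell$, the chain started with no defects reaches exponential accuracy in time $\exp(o(\ell))$.

\begin{proposition}\label{prop:local}
Let $\ell$ be large, let $A=B_\ell(e_0)$ for some edge $e_0$, and let $P_t$ be the semigroup of $\mu=\mu_A$. For every increasing $g$ with values in $[0,1]$,
\[
 \mu(g)-P_tg(\emptyset)\le e^{-\ell}\qquad\text{for all }t\ge\exp\big(C\ell^\alpha\log^{2d+1}\ell\big).
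\]
\end{proposition}

\subsection{Choosing a tube for a rare event}
We keep the notation of Proposition~\ref{prop:local}, and first prove a multiplicative lower bound.

\begin{lemma}\label{lem:rare}
Let $t_*=\exp(C\ell^\alpha\log^{2d+1}\ell)$ with $C$ large enough. If $g$ is increasing, $0\le g\le1$ and $\mu(g)\ge e^{-\ell}$, then $P_{t_*}g(\emptyset)\ge\mu(g)/t_*$.
\end{lemma}

\begin{proof}
Set
\[
 r=\lceil\ell^{1/(2d-2)}\rceil,\qquad
 \rho=\frac{r^{d-1}}{3d\log^{2d}r}\asymp\frac{\sqrt\ell}{\log^{2d}\ell}.
\]
Tile $\Z^{d-1}$ by cubes of $r^{d-1}$ points. A \emph{column} is the set of edges of $A$ that $\pr_d$ maps into one tile. For a set $Y$ of columns, let $\cH_Y$ be the increasing event that each column in $Y$ contains an $r$-heavy edge.

If $e$ is $r$-heavy, then the image under $\pr_d$ of its cluster in $\eta\cap B_r(e)$ has at least $\rho$ points, because each point has at most $d(2r+1)$ preimages in $B_r(e)$. A point of $\Z^{d-1}$ is within distance $r$ of at most $3^{d-1}$ tiles. So on $\cH_Y$, the clusters of shadow at least $\rho$ have total shadow at least $3^{1-d}\rho|Y|$. By \eqref{eq:total},
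\begin{equation}\label{eq:HY}
 \mu(\cH_Y)\le2e^{-c\rho|Y|}.
\end{equation}

Now choose $Y$ to maximize $|A|^{|Y|}\mu(g\ind_{\cH_Y})$. Comparison with the empty set gives
\begin{equation}\label{eq:mass}
 \mu(g\ind_{\cH_Y})\ge|A|^{-|Y|}\mu(g)\ge|A|^{-|Y|}e^{-\ell}.
\end{equation}
Since $\log|A|=o(\rho)$, the bounds \eqref{eq:HY} and \eqref{eq:mass} force $|Y|\le C\ell/\rho$. Let $D$ be the union of the columns in $Y$. Then
\begin{equation}\label{eq:sizes}
 |\pr_dD|\le|Y|r^{d-1}\le C\ell\log^{2d}\ell,\qquad
 |A|^{|Y|}\le\exp\big(C\sqrt\ell\log^{2d+1}\ell\big).
\end{equation}

Let $\nu$ have the increasing density $f=g\ind_{\cH_Y}/\mu(g\ind_{\cH_Y})$. Comparison of $Y$ with $Y\cup\{y\}$ shows that $\nu(\cH_{\{y\}})\le1/|A|$ for every column $y\notin Y$. Hence \eqref{eq:light} holds, and Proposition~\ref{prop:release} gives $\mu_D(P_uf)\ge c$ for some $u\le\exp(C\sqrt\ell)$.

Let $t=\tau(\mu_D)$. The function $P_uf$ is increasing, and the chain from $\emptyset$ dominates the chain in which $A\setminus D$ is frozen. So \eqref{eq:minor} gives $P_{t+u}f(\emptyset)\ge\frac12\mu_D(P_uf)\ge c$. By \eqref{eq:mass} and \eqref{eq:sizes},
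\[
 P_{t+u}g(\emptyset)\ge c\,|A|^{-|Y|}\mu(g)\ge\mu(g)/t_*.
\]
Proposition~\ref{prop:domain} and \eqref{eq:sizes} show that $t+u\le t_*$. Finally, $s\mapsto P_sg(\emptyset)$ is nondecreasing, because the chain is monotone and $\emptyset$ is its least state.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $g_t=P_tg-P_tg(\emptyset)$. This function is increasing and takes values in $[0,1]$. Its mean $\varepsilon(t)=\mu(g)-P_tg(\emptyset)$ is nonincreasing in $t$. Whenever $\varepsilon(t)\ge e^{-\ell}$, Lemma~\ref{lem:rare} gives
\[
 \varepsilon(t+t_*)=\varepsilon(t)-P_{t_*}g_t(\emptyset)\le(1-1/t_*)\,\varepsilon(t).
\]
Therefore $\varepsilon(t)\le e^{-\ell}$ for all $t\ge t_*\lceil\ell t_*\rceil$.
\end{proof}

\subsection{The phase on the torus}
A cluster of diameter at most $n/10$ in $\bbT_n$ lifts to $\Z^d$, uniquely up to translation, so its weight $W$ is well defined. By a \emph{cut} we mean the edge boundary of a set of vertices of $\bbT_n$.

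\begin{lemma}\label{lem:torus}
For large $n$, the probability $\pi_n^\iota(\eta)$ of $\eta\in\Omega^\iota$ is proportional to the product of $W(\Gamma)$ over the clusters $\Gamma$ of $\eta$. Moreover, for every edge $e$, every $k$ and every $1\le\ell\le n/20$,
\begin{equation}\label{eq:torus}
 \pi_n^\iota(\diam\cC_e\ge k)\le Ce^{-ck},\qquad
 \pi_n^\iota(e\in\eta)\le\mu_{B_\ell(e)}(e\in\eta)+Ce^{-c\ell}.
\end{equation}
\end{lemma}

\begin{proof}
For $\iota=0$, the product formula holds because $\rk$ is additive over clusters. For $\iota=1$, the set $\eta$ of closed edges contains exactly $2^{k(\omega)-1}$ cuts. Every cut is even. Conversely, an even subset of $\eta\in\Omega^1$ is a disjoint union of even subsets of clusters. Each of these lifts to a finite even set in $\Z^d$, and hence is a cut. So the cuts contained in $\eta$ are exactly its even subsets, and $k(\omega)-1=\sum_\Gamma\fin(\Gamma)$. The product formula follows.

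Let $B=B_{\lfloor n/4\rfloor}(e)$, and condition on the collection of clusters not contained in $B$. None of them contains $e$. By the product formula, the remaining defects have law $\mu_{B'}(\cdot\mid\Omega^\iota)$ for some $B'\subset B$. The event $\Omega^\iota$ is decreasing, so this law is dominated by $\mu_B$. Thus $\cC_e$ under $\pi_n^\iota$ is dominated by $\cC_e$ under $\mu_B$, and the first bound follows from \eqref{eq:tails}.

For the second bound, condition $\mu_B$ on the edges outside $B_\ell(e)$ and apply \eqref{eq:cluster}. This gives
\[
 \mu_B\big(e\in\eta,\ \cC_e\subset B_{\ell-1}(e)\big)\le\mu_{B_\ell(e)}(e\in\eta).
\]
The event $\cC_e\not\subset B_{\ell-1}(e)$ has probability at most $Ce^{-c\ell}$ by \eqref{eq:tails}.
\end{proof}

\subsection{From the logarithmic scale to the torus}
The remaining step follows the coupling argument of \cite{GSIsing} and \cite[Section 4]{GS}.

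\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Let $\ell=\lceil C_1\log N\rceil$ for a large constant $C_1$, and let $t$ be the time threshold in Proposition~\ref{prop:local}. For a suitable $C$ we have $2dNt\le N\Theta_C(N)$. Fix $k\ge2dNt$ and an edge $e$.

The continuous-time chain on $\bbT_n$ started with no defects dominates the chain in which the complement of $B_\ell(e)$ is frozen. The latter is the dynamics for $\mu_{B_\ell(e)}$. By time $t$, the continuous-time chain makes a Poisson$(dNt)$ number of steps, which exceeds $k$ with probability at most $e^{-cN}$. Also, $\bbP(e\in X_j)$ is nondecreasing in $j$. Proposition~\ref{prop:local} and \eqref{eq:torus} therefore give
\begin{equation}\label{eq:marginal}
 \bbP(e\in X_k)\ge\mu_{B_\ell(e)}(e\in\eta)-e^{-\ell}-e^{-cN}\ge\pi_n^\iota(e\in\eta)-Ce^{-c\ell}.
\end{equation}

Let $(\widehat X_j)$ start from $\pi_n^\iota$ and use the same updates as $(X_j)$, except that moves out of $\Omega^\iota$ are rejected. This chain is stationary. A rejection can occur only from a state that has a cluster of diameter at least $n/20-1$. By \eqref{eq:torus}, the event $\mathcal R$ that some rejection occurs in the first $k$ steps has probability at most $CkNe^{-cn}$. Off $\mathcal R$ we have $X_k\subset\widehat X_k$. Consequently, by \eqref{eq:marginal},
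\[
 \bbP(X_k\ne\widehat X_k)
 \le\sum_e\Big(\bbP(e\in\widehat X_k)-\bbP(e\in X_k)+2\bbP(\mathcal R)\Big)
 \le CNe^{-c\ell}+CkN^2e^{-cn}.
\]
This is at most $N^{-K}$ for $k\le e^{n/C}$, once $C_1$ and $C$ are large enough.
\end{proof}

\section{Random phase initializations at large \texorpdfstring{$q$}{q}}\label{sec:largeq}

It remains to verify shadow decay at the critical point and to identify the weights of the two phases. Both follow from known contour estimates.

\subsection{Input from the contour representation}
We recall the setting of \cite{BCT}, as presented in \cite[Section 5]{GS}. Given $\omega$, take the union of all unit cells of dimension at least one whose edges are all open. The closed $\ell_\infty$-neighborhood of radius $\frac14$ of this union is the \emph{ordered region}, and its complement is the \emph{disordered region}. A \emph{contour} $\gamma$ is a connected component of their common boundary. Its size $\|\gamma\|$ is the number of points at which it meets lattice edges.

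A topologically trivial contour has an interior, and it is \emph{external} if no other contour surrounds it. On the torus, $\Omega_\ord$ (respectively $\Omega_\dis$) is the event that all contours are topologically trivial and their common exterior is ordered (respectively disordered). In $\Lambda_m^1$ the exterior is ordered, and in $\Lambda_m^0$ it is disordered.

Let $q\ge q_0(d)$ and $p=p_c(q,d)$. Put $\beta=-\log(1-p)$, which tends to infinity with $q$. We use the following facts, in which $c_d,C_d>0$ depend only on $d$.
\begin{enumerate}[(a)]
\item Under the measures on $\Lambda_m^0$ and $\Lambda_m^1$, and under $\pi_n(\cdot\mid\Omega_\ord)$ and $\pi_n(\cdot\mid\Omega_\dis)$, a given $\gamma$ is an external contour with probability at most $e^{-c_d\beta\|\gamma\|}$. See \cite[Lemma 6.3]{BCT} and the proofs of \cite[Lemmas 5.3 and 5.4]{GS}.
\item At most $C_d^k$ contours of size $k$ surround a given point. On $\bbT_n$, the interior of a topologically trivial contour of size $k\le c_dn$ has diameter at most $C_dk$. See \cite[Section 5]{BCT}.
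\item $\pi_n(\Omega_\ord)=\frac q{q+1}+O(e^{-cn})$ and $\pi_n(\Omega_\dis)=\frac1{q+1}+O(e^{-cn})$. See \cite[Lemma 6.1]{BCT}.
\end{enumerate}

The midpoints of adjacent defects lie in one component of the ordered region when $\iota=0$. They lie in one component of the disordered region when $\iota=1$, since they can be joined through the center of their common square. Hence, if the exterior is in the phase $\iota$, all midpoints of a nonempty cluster $\cC_e$ lie inside a single external contour $\gamma_e$. By (a) and (b), after increasing $q_0$ if necessary,
\begin{equation}\label{eq:contour}
 \bbP\big(e\text{ is a defect and }\|\gamma_e\|\ge k\big)\le Ce^{-ck}
\end{equation}
under each of the four measures in (a), with the corresponding value of $\iota$.

\begin{lemma}\label{lem:largeq}
For $q\ge q_0(d)$ and $p=p_c(q,d)$, both phases have shadow decay, and
\begin{equation}\label{eq:mixture}
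 \Big\|\pi_n-\frac1{q+1}\pi_n^0-\frac q{q+1}\pi_n^1\Big\|_\tv\le Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\Lambda_m^\iota$ and fix a direction $i$. From the midpoint of an edge $e'\in\cC_e$, walk to its base point and then continue along the lattice line in direction $i$. This path leaves the interior of $\gamma_e$, so it passes through one of the $\|\gamma_e\|$ points at which $\gamma_e$ meets lattice edges. That point determines $\pr_i\{e'\}$ up to a bounded number of choices. Hence $\sh(\cC_e)\le C\|\gamma_e\|$. The event $\{\sh(\cC_e)\ge k\}$ depends on finitely many edges, so letting $m\to\infty$ in \eqref{eq:contour} proves shadow decay.

On the torus, \eqref{eq:contour}, (b) and a union bound give
\[
 \pi_n(\Omega_\ord\setminus\Omega^1)+\pi_n(\Omega_\dis\setminus\Omega^0)\le Ce^{-cn}.
\]
In view of (c), the bound \eqref{eq:mixture} follows once we know that $\Omega^0$ and $\Omega^1$ are disjoint.

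Let $\Pi$ be the set of edges between the hyperplanes $\{x_1=0\}$ and $\{x_1=1\}$. It is even, but it is not a cut. In a configuration of $\Omega^0$, every open cycle is contractible and so meets $\Pi$ an even number of times. There is then a vertex set $U$ such that $\Pi\triangle\partial U$ contains no open edge. This is an even set of closed edges that is not a cut. As we saw in the proof of Lemma~\ref{lem:torus}, no such set exists in a configuration of $\Omega^1$.
\end{proof}

\subsection{Mixing from the random phase initialization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:largeq}, we may apply Theorem~\ref{thm:phase} to both phases, with $K+1$ in place of $K$. After $\lceil N\Theta_C(N)\rceil$ steps, the law of the chain is thus within $N^{-K-1}$ of $\frac1{q+1}\pi_n^0+\frac q{q+1}\pi_n^1$. By \eqref{eq:mixture}, it is within $N^{-K}$ of $\pi_n$ for large $n$. The distance to $\pi_n$ does not increase at later times.
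\end{proof}

\appendix

\section{Proof of the crude bounds of Lemma~\ref{lem:crude}}\label{app:crude}

We use the canonical paths of Jerrum and Sinclair \cite{JS}, and give the details because the interaction is not local. Say that $(B,\xi)$ has \emph{width at most $m$} if $B$ can be ordered as $e_1,\dots,e_M$ so that the following holds for every $j$. After deleting at most $m$ edges, $B\cup\xi$ splits into two mutually non-adjacent sets, one avoiding $\{e_i:i>j\}$ and the other avoiding $\{e_i:i\le j\}$. We claim that then
\begin{equation}\label{eq:width}
 \tau(\mu_B^\xi)\le CM^2\lambda^{4m}.
\end{equation}

Write $\mu=\mu_B^\xi$. Given configurations $\eta,\eta'$, let $z_j$ agree with $\eta'$ on $e_1,\dots,e_j$ and with $\eta$ elsewhere. Define $z_j'$ with the roles of $\eta$ and $\eta'$ exchanged. By (W2) and (W3), $W$ is within a factor $\lambda^{\pm m}$ of a function of the first $j$ edges times a function of the remaining edges. Hence $\mu(\eta)\mu(\eta')\le\lambda^{4m}\mu(z_j)\mu(z_j')$. The map $(\eta,\eta')\mapsto(z_j,z_j')$ is a bijection. Applying the Cauchy--Schwarz inequality along $z_0,\dots,z_M$, we get
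\[
 \operatorname{Var}_\mu(g)\le M\lambda^{4m}\sum_{j=1}^M\sum_z\mu(z)\big(g(z)-g(z\triangle\{e_j\})\big)^2.
\]
All flip rates are at least $1/(1+\lambda)$, so the relaxation time satisfies $t_{\mathrm{rel}}\le CM\lambda^{4m}$. Since $\min\mu\ge(1+\lambda)^{-M}$, we have $|\sfk_t-1|\le(1+\lambda)^Me^{-t/t_{\mathrm{rel}}}$. This proves \eqref{eq:width}.

For (i), order $B$ by the first coordinate of the base points. For each $j$, delete the shell $B_r(e)\setminus B_{r-1}(e)$, together with the edges of $B_r(e)$ that have the same first coordinate as $e_j$. This shows that the width is $O(r^{d-1})$.

For (ii), let $a=\lceil S^{1/(d-1)}\rceil$. By averaging, some translate of the grid
\[
 \{y\in\Z^{d-1}:\ y_i\in a\Z\text{ for some }i\}
\]
contains at most $(d-1)S/a$ points of $\Sigma$. The complement of this grid consists of cubes of side less than $a$, at mutual distance at least $2$. Order the edges of $T[0,h)$ by their projections: first those over the grid, then cube by cube, and by first coordinate within each cube. For each $j$, delete all edges of $T[-1,h)$ over the grid. If $e_j$ lies over a cube, also delete the edges over that cube that have the same first coordinate as $e_j$. The width is therefore at most
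\[
 d(h+1)\big((d-1)S/a+a^{d-2}\big)\le ChS^{(d-2)/(d-1)}.
\]
Since $M=dhS$, the bound \eqref{eq:width} gives (ii). \qed

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194, 2021.

\bibitem{BIV} T.~Bodineau, D.~Ioffe and Y.~Velenik. Rigorous probabilistic analysis of equilibrium crystal shapes. \emph{J. Math. Phys.} 41, 2000.

\bibitem{BCHPT} C.~Borgs, J.~Chayes, T.~Helmuth, W.~Perkins and P.~Tetali. Efficient sampling and counting algorithms for the Potts model on $\Z^d$ at all temperatures. \emph{Proc. STOC}, 2020.

\bibitem{BCT} C.~Borgs, J.~Chayes and P.~Tetali. Tight bounds for mixing of the Swendsen--Wang algorithm at the Potts transition point. \emph{Probab. Theory Related Fields} 152, 2012.

\bibitem{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu and V.~Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 2021.

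\bibitem{Fill} J.~A. Fill. An interruptible algorithm for perfect sampling via Markov chains. \emph{Ann. Appl. Probab.} 8, 1998.

\bibitem{GaSt} A.~Galanis and D.~\v Stefankovi\v c. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

\bibitem{GG} S.~Ganguly and R.~Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180, 2026.

\bibitem{GL} R.~Gheissari and E.~Lubetzky. Mixing times of critical two-dimensional Potts models. \emph{Comm. Pure Appl. Math.} 71, 2018.

\bibitem{GSIsing} R.~Gheissari and A.~Sinclair. Low-temperature Ising dynamics with random initializations. \emph{Proc. STOC}, 2022.

\bibitem{GS} R.~Gheissari and A.~Sinclair. Spatial mixing and the random-cluster dynamics on lattices. arXiv:2207.11195, 2022. Statement numbers refer to the arXiv version.

\bibitem{Grimmett} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

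\bibitem{Jar} C.~Jarzynski. Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.} 78, 1997.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.

\bibitem{LMST} E.~Lubetzky, F.~Martinelli, A.~Sly and F.~L. Toninelli. Quasi-polynomial mixing of the 2D stochastic Ising model with ``plus'' boundary up to criticality. \emph{J. Eur. Math. Soc.} 15, 2013.

\bibitem{Mar} F.~Martinelli. On the two-dimensional dynamical Ising model in the phase coexistence region. \emph{J. Stat. Phys.} 76, 1994.

\bibitem{MT} F.~Martinelli and F.~L. Toninelli. On the mixing time of the 2D stochastic Ising model with ``plus'' boundary conditions at low temperature. \emph{Comm. Math. Phys.} 296, 2010.

\bibitem{PW} Y.~Peres and P.~Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323, 2013.

\bibitem{SVV} D.~\v Stefankovi\v c, S.~Vempala and E.~Vigoda. Adaptive simulated annealing: a near-optimal connection between sampling and counting. \emph{J. ACM} 56, 2009.

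\bibitem{Sug} N.~Sugimine. A lower bound on the spectral gap of the 3-dimensional stochastic Ising models. \emph{J. Math. Kyoto Univ.} 42, 2002.

\end{thebibliography}

\end{document}
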